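\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Correlation-Robust Optimal Auctions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer knows the common marginal distribution of the bidders' valuations and judges a mechanism by its revenue under the least favorable correlation. \citet{zhang} proved that, with two bidders and under regularity conditions, no dominant-strategy mechanism guarantees more than the second-price auction with a uniformly distributed reserve. I give a short, self-contained proof of this theorem under the same conditions. Relative to a product of equal-revenue measures, the worst-case distribution has a density that depends only on the lower valuation. An elementary posted-price inequality then bounds the revenue of any mechanism by the maximum valuation times the probability that some bidder has it. The proof needs no virtual values, no envelope theorem and no comparison of the high bidder with the low bidder. The same inequality proves Zhang's two theorems on standard mechanisms with $N$ bidders by a single argument.

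\medskip
\noindent\textbf{Keywords:} Correlation robustness, second-price auction, random reserve, posted price, equal-revenue distribution.

\medskip
\noindent\textbf{JEL Codes:} C72, D44, D82.
\end{abstract}

\section{Introduction}

The classical theory of optimal auctions takes the joint distribution of valuations as given \citep{myerson}. In the correlation-robust model, the auctioneer is given only the marginal distribution. She looks for a \emph{maxmin mechanism}: one whose lowest expected revenue, over all joint distributions with that marginal, is as high as possible.

\citet{zhang} solves this problem for two bidders under regularity conditions. His main theorem (Theorem \ref{t1} below) states that the second-price auction with a uniformly distributed reserve is maxmin among \emph{all} dominant-strategy mechanisms. The guarantee of this auction takes one line to compute. The work lies in showing that no other mechanism guarantees more. The original proof expresses revenue through conditional virtual values. It solves one differential equation to make the high bidder's virtual value vanish and another to match the marginals. It then computes the low bidder's virtual value and determines its sign.

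In this paper, I replace these steps with one observation. Let the maximum valuation be $1$, and let $\lambda$ be the measure under which every posted price earns $1$. Zhang's worst-case distribution can be written as
\[
k(\min\{v_1,v_2\})\,d\lambda(v_1)\,d\lambda(v_2),
\]
where $k$ is non-decreasing on $(0,1)$. Fix the opponent's valuation below $1$. A bidder's valuation then has a distribution that is dominated, as a measure, by a multiple of $\lambda$ with the same atom at $1$. So the best price to offer her is $1$, and in expectation she pays at most the probability that she has valuation $1$ and wins. There is only one object, so revenue is at most the probability that somebody has valuation $1$. That probability equals the guarantee of the auction.

Zhang's other two main results (Theorems \ref{t2} and \ref{t3}) concern $N$ bidders and standard mechanisms. I prove these as well, both from one pair of propositions. The proof of Theorem \ref{t1} does not depend on that part of the paper.

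After a discussion of earlier work, Section \ref{s2} sets up the model and Section \ref{s3} proves the posted-price inequality. Section \ref{s4} contains the three theorems, with the complete proof of the first. Section \ref{s5} concludes. The appendix has the proofs for $N$ bidders.

\subsection{Related Literature}

The closest paper is \citet{zhang}. The three theorems, the auctions and the worst-case distributions are his. So are the lower bounds in Propositions \ref{p2} and \ref{p4}, which I reprove for completeness. My contribution is the representation of the worst-case distributions and the resulting proofs of the upper bounds, Propositions \ref{p3} and \ref{p5}. I know of no earlier proof of Theorem \ref{t1} other than the original.

The framework comes from \citet{carroll} and was applied to auctions by \citet{bei} and \citet{heli}. He and Li show that a second-price auction with a random reserve is maxmin among standard mechanisms when the marginal is atomless and $xf(x)$ is non-decreasing. Theorem \ref{t3} is Zhang's extension of their result, and its worst-case distribution is close to theirs. Their result does not cover Theorem \ref{t1}, which requires an atom and allows non-standard mechanisms.

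The tools I use are familiar. Proposition \ref{p1} is the optimality of posted prices for one buyer \citep{myerson,rz}, scaled by the largest allocation probability; \citet{hartreny} use a bound of this scaled kind. Pricing one bidder conditionally on the others' valuations is the idea behind the lookahead auction of \citet{ronen}. For independent equal-revenue bidders, it is known that optimal revenue is the probability that some valuation equals $1$. \citet{btc} and \citet[Proposition 1]{bcty} obtain this from virtual values, in models where the seller knows certain expectations instead of the marginal. Proposition \ref{p3} shows that the same bound holds for Zhang's correlated distribution. None of these results is assumed below.

\section{Preliminaries}\label{s2}

\subsection{Environment}

One object is for sale to $N\ge2$ risk-neutral bidders with private valuations in $[0,\bar v]$. I measure money in units of $\bar v$, so that $\bar v=1$. Each valuation has distribution $F$, and $X$ denotes a random variable with this distribution. I use $F$ for both the measure and its distribution function. A distribution $\pi$ on $[0,1]^N$ is \emph{conceivable} if all its one-dimensional marginals equal $F$. The set of conceivable distributions is $\Pi(F)$. I write $E[Y;B]$ for $E[Y\mathbf 1_B]$.

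\subsection{Marginal Distribution}

As in \citet{zhang}, $F$ has a density $f$ on $[0,1)$ and an atom of size $Pr(1)\ge0$ at $1$. The \emph{equal-revenue measure} $\lambda$ on $(0,1]$ has density $1/x^2$ on $(0,1)$ and an atom of size $1$ at $1$. Thus
\begin{equation}\label{er}
p\,\lambda([p,1])=1\qquad\text{for all }p\in(0,1].
\end{equation}
Define
\[
g(x)=x^2f(x)\quad\text{for }0<x<1,\qquad g(1)=Pr(1),
\]
so that $dF=g\,d\lambda$.

\subsection{(Standard) Dominant-strategy Mechanisms}

A mechanism $(q,t)$ consists of Borel allocation probabilities $q_i(v)\ge0$ with $\sum_iq_i(v)\le1$, and Borel payments $t_i(v)\in\mathbb R$. It is a \emph{dominant-strategy mechanism} if, for all $i$, $v$ and $z$,
\[
v_iq_i(v)-t_i(v)\ \ge\ v_iq_i(z,v_{-i})-t_i(z,v_{-i})
\qquad\text{and}\qquad t_i(v)\le v_iq_i(v).
\]
I call these the incentive and participation constraints. The mechanism is \emph{standard} if $q_i(v)=0$ whenever $v_i<\max_jv_j$.

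In a second-price auction with a random reserve, a reserve $r$ is drawn independently of the bids. If the highest bid exceeds $r$, a highest bidder, chosen uniformly, wins and pays the larger of $r$ and the second-highest bid. Every such auction is a standard dominant-strategy mechanism.

\subsection{Objective Function}

The expected revenue of a mechanism $M=(q,t)$ is $U(M,\pi)=\int\sum_it_i\,d\pi$. Since $t_i\le1$, this is well defined, possibly as $-\infty$, and Tonelli's theorem permits iterated integration. The \emph{revenue guarantee} of $M$ is $\inf_{\pi\in\Pi(F)}U(M,\pi)$. A mechanism is \emph{maxmin} in a class if it has the largest guarantee in that class.

\section{Methodology and Preliminary Analysis}\label{s3}

For each theorem I exhibit a mechanism $M^\circ$ in the relevant class, a distribution $\pi^\circ\in\Pi(F)$ and a number $W$ such that
\begin{equation}\label{saddle}
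U(M^\circ,\pi)\ \ge\ W\ \ge\ U(M,\pi^\circ)
\end{equation}
for every $\pi\in\Pi(F)$ and every $M$ in the class. Then $U(M^\circ,\pi^\circ)=W$, the pair is a saddle point, and $M^\circ$ is maxmin with guarantee $W$. Following Zhang, I call $\pi^\circ$ a \emph{worst-case correlation structure}.

The incentive constraints enter only through the next inequality.

\begin{proposition}[Posted-Price Bound]\label{p1}
Let $\mu$ be a finite measure on $[0,1]$ with $p\,\mu([p,1])\le K$ for all $p\in(0,1]$. For any dominant-strategy mechanism, any $i$ and any $v_{-i}$,
\[
\int t_i(x,v_{-i})\,d\mu(x)\ \le\ K\,q_i(1,v_{-i}).
\]
\end{proposition}

\begin{proof}
Suppress $i$ and $v_{-i}$. For $z<x$, the incentive constraints give
\[
z\,(q(x)-q(z))\le t(x)-t(z)\le x\,(q(x)-q(z)),
\]
so $q$ is non-decreasing. Participation gives $t(0)\le0$. Put $p_j=j/n$ and $\Delta_j=q(p_j)-q(p_{j-1})\ge0$. Summing the right-hand inequality from $0$ to $x$, through the grid points below $x$, yields
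\[
t(x)\le\sum_{j=1}^n\Delta_j\,p_j\,\mathbf 1\{x>p_{j-1}\}.
\]
Now $p_j\,\mu((p_{j-1},1])\le K+\mu([0,1])/n$ and $\sum_j\Delta_j\le q(1)$. Integrate and let $n\to\infty$.
\end{proof}

\section{Main Results}\label{s4}

\subsection{Two Bidders}\label{s41}

Let $M^*$ be the second-price auction whose reserve is uniform on $[0,1]$. Define
\[
k(y)=\int_0^y\bigl(g(y)-g(x)\bigr)\,dx\quad(0<y\le1),
\qquad
d\pi^*(x,y)=k(\min\{x,y\})\,d\lambda(x)\,d\lambda(y).
\]
This is the distribution $\pi^*$ of \citet{zhang}.\footnote{For $0<y<1$, $k(y)/y^2=yf(y)-y^{-2}\int_0^yz^2f(z)\,dz$. So $\pi^*$ has density $k(y)/(x^2y^2)$ on $y\le x<1$, density $k(y)/y^2$ along the edge $x=1$, and mass $k(1)=Pr(1)-\int_0^1z^2f(z)\,dz$ at $(1,1)$. These are Zhang's formulas. The density values he lists on the axes concern a null set.}

The \emph{two-bidder robust regularity conditions} require that $x^2f(x)$ be non-decreasing on $(0,1)$ and that $Pr(1)\ge\int_0^1x^2f(x)\,dx$. The first makes $k$ non-negative and non-decreasing on $(0,1)$. The second, the \emph{probability mass condition}, says exactly that $k(1)\ge0$.

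\begin{theorem}[\citealp{zhang}, Theorem 1]\label{t1}
Let $N=2$ and assume the two-bidder robust regularity conditions. Then $M^*$ is maxmin among all dominant-strategy mechanisms, its revenue guarantee is $E[X^2]$, and $\pi^*$ is a worst-case correlation structure.
\end{theorem}

In the original units the guarantee is $E[X^2]/\bar v$. The next two propositions are the two halves of \eqref{saddle}.

\begin{proposition}\label{p2}
$U(M^*,\pi)=E[X^2]$ for every $\pi\in\Pi(F)$.
\end{proposition}

\begin{proof}
At valuations $x\ge y$, the auction earns $y\cdot y+\int_y^xr\,dr=(x^2+y^2)/2$.
\end{proof}

\begin{proposition}\label{p3}
Under the two-bidder robust regularity conditions, $\pi^*\in\Pi(F)$, and $U(M,\pi^*)\le E[X^2]$ for every dominant-strategy mechanism $M$.
\end{proposition}

\begin{proof}
\emph{Marginals.} Let $A(y)=\frac1y\int_0^yg(x)\,dx$. This function is locally absolutely continuous on $(0,1]$, with $0\le A(y)\le y$ and $A'(y)=k(y)/y^2$ almost everywhere. Hence $\int_{(0,y)}k\,d\lambda=A(y)$. By \eqref{er}, for every $y\in(0,1]$,
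\[
\int k(\min\{x,y\})\,d\lambda(x)=A(y)+\frac{k(y)}{y}=g(y).
\]
So both marginals of the non-negative symmetric measure $\pi^*$ equal $g\,d\lambda=dF$.

\emph{Revenue.} Fix $y\in(0,1)$ and consider the finite measure $d\mu_y(x)=k(\min\{x,y\})\,d\lambda(x)$. Since $k$ is non-decreasing on $(0,1)$, we have $\mu_y\le k(y)\lambda$. By \eqref{er},
\[
p\,\mu_y([p,1])\le k(y)=\mu_y(\{1\})\qquad\text{for all }p\in(0,1].
\]
Proposition \ref{p1} gives $\int t_1(x,y)\,d\mu_y(x)\le q_1(1,y)\,\mu_y(\{1\})$. Integrating against $d\lambda(y)$ over $(0,1)$ shows that, under $\pi^*$,
\[
E[t_1;\,v_2<1]\le E[q_1;\,v_1=1,\ v_2<1].
\]
On the event $v_2=1$, use the participation bound $t_1\le q_1$. Together these give $E[t_1]\le E[q_1;T]$, where $T=\{\max\{v_1,v_2\}=1\}$. The same holds for bidder 2. Since $q_1+q_2\le1$,
\[
U(M,\pi^*)\le\pi^*(T)=Pr(1)+\int_{(0,1)}k\,d\lambda=Pr(1)+\int_0^1x^2f(x)\,dx=E[X^2].\qedhere
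\]
\end{proof}

Propositions \ref{p2} and \ref{p3} establish \eqref{saddle} with $W=E[X^2]$, which proves Theorem \ref{t1}.

\begin{remark}
The event $v_2=1$ is treated separately because $k$ may drop at $1$. For example, if $f=3/4$ and $Pr(1)=1/4$, then $k(y)=y^3/2$ on $(0,1)$ while $k(1)=0$. Nothing is lost by using the crude bound $t_1\le q_1$ there, because the whole event lies in $T$. The proof also never divides by a density, so $f$ and $k$ may vanish on intervals.
\end{remark}

\subsection{$N$ Bidders}\label{s42}

Let $\beta=1/(N-1)$. For $s\in(0,1]$, let $M_s$ be the second-price auction whose reserve has the $s$-scaled $Beta(\beta,1)$ distribution, $G_s(r)=\min\{r/s,1\}^\beta$. For $y\in(0,1]$, define
\[
A(y)=\int_0^yg\,dG_y=\beta y^{-\beta}\int_0^yx^{1+\beta}f(x)\,dx,
\qquad R(y)=y\,F([y,1]).
\]
Thus $A(y)$ is an average of $g$ over $(0,y)$, and for $N=2$ it is the function used above. The function $A$ is locally absolutely continuous on $(0,1]$, and
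\begin{equation}\label{A}
0\le A(y)\le\beta yF(y),\qquad A(y)+(N-1)\,yA'(y)=g(y)\quad\text{almost everywhere}.
\end{equation}

\begin{definition}
A number $s\in(0,1]$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $A\le g$ on $(0,s)$;
\item[(ii)] $R\le R(s)$ on $[s,1]$;
\item[(iii)] $A(s)\le R(s)$, with equality if $s<1$.
\end{itemize}
\end{definition}

Let $s$ be admissible. By (i) and \eqref{A}, $A'\ge0$ almost everywhere on $(0,s)$. Also $R(s)>0$, since otherwise (iii) would leave $F$ with no mass on either $[0,s)$ or $[s,1]$. Let $\lambda_s$ be the measure equal to $\lambda$ on $(0,s)$ and to $F/R(s)$ on $[s,1]$. In particular, $\lambda_1=\lambda$.

The joint distribution $\pi_s$ is the sum of $N+1$ parts. In part $i\le N$, bidder $i$ has valuation $x$ and everyone else has valuation $y$, where $(x,y)$ follows the measure
\[
d\lambda_s(x)\,A'(y)\,dy\qquad\text{on }\{0<y<s,\ y<x\le1\}.
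\]
The last part is an atom of size $R(s)-A(s)$ at $(1,\dots,1)$. Substituting $A'(y)=\beta(g(y)-A(y))/y$ shows that $\pi_1$ is Zhang's distribution $\pi^{**}$.

In this notation, Zhang's \emph{$N$-bidder robust regularity conditions (I)} say that $A\le g$ on $(0,1]$. The inequality at $1$, namely $A(1)\le Pr(1)$, is the probability mass condition. His \emph{conditions (II)} say that $g$ is non-decreasing on $(0,1)$ and $A(1)\le Pr(1)$.

\begin{theorem}[\citealp{zhang}, Theorem 2]\label{t2}
Let $N\ge3$ and assume conditions (I). Then $M_1$ is maxmin among standard dominant-strategy mechanisms, its revenue guarantee is $E[X^{N/(N-1)}]$, and $\pi_1$ is a worst-case correlation structure. Moreover, conditions (II) imply conditions (I).
\end{theorem}

In the original units the guarantee is $E[X^{N/(N-1)}]/\bar v^{1/(N-1)}$. The two halves of \eqref{saddle} now hold, for every $N\ge2$, with
\[
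W(s)=(N-1)A(s)+R(s).
\]

\begin{proposition}\label{p4}
$U(M_s,\pi)\ge W(s)$ for every $s\in(0,1]$ and every $\pi\in\Pi(F)$.
\end{proposition}

\begin{proposition}\label{p5}
If $s$ is admissible, then $\pi_s\in\Pi(F)$, and $U(M,\pi_s)\le W(s)$ for every standard dominant-strategy mechanism $M$.
\end{proposition}

Both are proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{t2}]
Conditions (I) say that $s=1$ is admissible, and $W(1)=E[X^{1+\beta}]$. Apply Propositions \ref{p4} and \ref{p5}. If $g$ is non-decreasing on $(0,1)$, then its average $A(y)$ over $(0,y)$ is at most $g(y)$ for every $y<1$. Hence (II) implies (I).
\end{proof}

\subsection{When the Probability Mass Condition Fails}\label{s43}

\begin{theorem}[\citealp{zhang}, Theorem 3]\label{t3}
Let $N\ge2$. Suppose that $x^2f(x)$ is non-decreasing on $(0,1)$ and that $Pr(1)<A(1)$. Then the equation
\begin{equation}\label{sd}
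s^{-\frac{N}{N-1}}\int_0^sx^{\frac{N}{N-1}}f(x)\,dx=(N-1)(1-F(s))
\end{equation}
has a solution in $(0,1)$. For any such solution $s$, the auction $M_s$ is maxmin among standard dominant-strategy mechanisms, and its revenue guarantee is $Ns(1-F(s))$.
\end{theorem}

\begin{proof}
Equation \eqref{sd} says that $A(s)=R(s)$. The function $(A(s)-R(s))/s$ is continuous on $(0,1]$. It is positive at $1$ and, by \eqref{A}, tends to $-1$ as $s\downarrow0$. So a solution exists.

Every solution $s$ is admissible. Condition (iii) is immediate, and (i) holds because $g$ is non-decreasing. For (ii), note that $g\ge g(s)\ge A(s)=R(s)$ on $[s,1)$. Therefore, for $p\in[s,1]$,
\[
F([p,1])=\frac{R(s)}{s}-\int_s^p\frac{g(x)}{x^2}\,dx
\le\frac{R(s)}{s}-R(s)\Bigl(\frac1s-\frac1p\Bigr)=\frac{R(s)}{p}.
\]
Propositions \ref{p4} and \ref{p5} now apply, with $W(s)=NR(s)=Ns(1-F(s))$.
\end{proof}

\section{Concluding Remarks}\label{s5}

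All three theorems rest on the same fact: in the worst case, the auctioneer can do no better with a bidder than to post the highest reserve her auction ever uses. With two bidders, and an opponent whose valuation is below $1$, this is true whether the bidder is high or low. That is why Theorem \ref{t1} covers every dominant-strategy mechanism. With three or more bidders, the low valuations under $\pi_s$ coincide, so one low bidder's report reveals another's valuation. The restriction to standard mechanisms prevents the auctioneer from exploiting this, and the argument here does not remove that restriction.

\begin{thebibliography}{99}

\bibitem[Bachrach et al.(2026)]{bcty}
Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.

\bibitem[Bachrach and Talgam-Cohen(2022)]{btc}
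Bachrach, N. and Talgam-Cohen, I. (2022). Distributional robustness: From pricing to auctions. arXiv:2205.09008.

\bibitem[Bei et al.(2019)]{bei}
Bei, X., Gravin, N., Lu, P., and Tang, Z.~G. (2019). Correlation-robust analysis of single item auction. In \emph{Proceedings of the 30th ACM-SIAM Symposium on Discrete Algorithms}.

\bibitem[Carroll(2017)]{carroll}
Carroll, G. (2017). Robustness and separation in multidimensional screening. \emph{Econometrica}, 85(2):453--488.

\bibitem[Hart and Reny(2017)]{hartreny}
Hart, S. and Reny, P.~J. (2017). The better half of selling separately. arXiv:1712.08973.

\bibitem[He and Li(2022)]{heli}
He, W. and Li, J. (2022). Correlation-robust auction design. \emph{Journal of Economic Theory}, 200:105403.

\bibitem[Myerson(1981)]{myerson}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73.

\bibitem[Riley and Zeckhauser(1983)]{rz}
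Riley, J. and Zeckhauser, R. (1983). Optimal selling strategies: When to haggle, when to hold firm. \emph{Quarterly Journal of Economics}, 98(2):267--289.

\bibitem[Ronen(2001)]{ronen}
Ronen, A. (2001). On approximating optimal auctions. In \emph{Proceedings of the 3rd ACM Conference on Electronic Commerce}.

\bibitem[Zhang(2022)]{zhang}
Zhang, W. (2022). Correlation-robust optimal auctions. arXiv:2105.04697. Draft of March 31, 2022; first posted May 2021.

\end{thebibliography}

\appendix
\section{Proofs for Section \ref{s42}}\label{app}

\subsection{Proof of Proposition \ref{p4}}

Let $\psi(x)=s^{-\beta}\min\{x,s\}^{1+\beta}$. This function is non-decreasing and satisfies $\psi(x)\le xG_s(x)$. Since $\beta/(1+\beta)=1/N$, we have $\int_0^xr\,dG_s(r)=\psi(x)/N$. If $x\ge y$ are the two highest valuations in the profile $v$, then $M_s$ earns
\[
yG_s(y)+\int_y^xr\,dG_s(r)\ \ge\ \frac{\psi(x)+(N-1)\psi(y)}{N}\ \ge\ \frac1N\sum_{i=1}^N\psi(v_i).
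\]
Under any conceivable distribution, the right-hand side has mean $E[\psi(X)]=(N-1)A(s)+R(s)$.\qed

\subsection{Proof of Proposition \ref{p5}}

By \eqref{er} and (ii), $p\,\lambda_s([p,1])\le1$ for all $p\in(0,1]$, with equality for $p\le s$. By \eqref{A} and (i), $\int_0^zA'(y)\,dy=A(z)$ for $z\le s$.

\emph{Marginals.} Fix a bidder. At $z\in(0,s)$, the part of $\pi_s$ in which she is highest contributes density $A(z)/z^2$. Each of the $N-1$ parts in which another bidder is highest contributes $A'(z)\,\lambda_s((z,1])=A'(z)/z$. By \eqref{A}, the total is $g(z)/z^2=f(z)$.

On $[s,1]$, her marginal is $A(s)F/R(s)$ plus an atom of size $R(s)-A(s)$ at $1$. If $s<1$, this equals $F$ by (iii). If $s=1$, it is an atom of size $R(1)=Pr(1)$. Hence $\pi_s\in\Pi(F)$.

\emph{Revenue.} Consider part $i$ and fix $y$. The mechanism is standard, so the bidders other than $i$ never win and pay at most $0$. Apply Proposition \ref{p1} to the restriction of $\lambda_s$ to $(y,1]$, with $K=1$. It shows that bidder $i$'s payment integrates over $x$ to at most $1$. Part $i$ therefore contributes at most $\int_0^sA'(y)\,dy=A(s)$. At $(1,\dots,1)$, participation bounds the total payment by $1$. Thus
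\[
U(M,\pi_s)\le NA(s)+R(s)-A(s)=W(s).\tag*{\qed}
\]

\end{document}
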